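# Beyond M-stationarity for control-constrained obstacle problems: the double obstacle Allen–Cahn system with dynamic boundary conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the optimal control problem of Colli, Farshbaf-Shaker and Sprekels with an arbitrary closed convex set of controls. We prove that every local minimizer is M-stationary in a pointwise sense. Its multiplier is a Radon measure that is concentrated on the contact set and is nonnegative on the whole critical cone. No constraint qualification is needed. For positive control costs and boxes that contain a uniform neighbourhood of zero, we obtain strong stationarity, which fails for general boxes. The same fixed-point idea proves M-stationarity for the control-constrained elliptic obstacle problem in every dimension.

## 1. The problem and previous results

### 1.1 Setting

Let $\Omega\subset\mathbb R^N$, $N\in\{2,3\}$, be a bounded domain with smooth boundary $\Gamma$. The state system of [5] is
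$$
\begin{aligned}
\partial_ty-\Delta y+\xi+f_2'(y)&=u, &\xi&\in\partial I_{[-1,1]}(y) &&\text{in }\Omega\times(0,T),\\
\partial_ty_\Gamma-\Delta_\Gamma y_\Gamma+\partial_{\mathbf n}y+\xi_\Gamma+g_2'(y_\Gamma)&=u_\Gamma, &\xi_\Gamma&\in\partial I_{[-1,1]}(y_\Gamma) &&\text{on }\Gamma\times(0,T),
\end{aligned}
$$
where $y_\Gamma=y|_\Gamma$.

We regard a bulk–boundary pair as a single function on $\overline\Omega$, equipped with the measure $\omega=dx+d\Gamma$. Put $D=\overline\Omega\times[0,T]$. Unless another measure is named, "a.e." and $\int$ refer to $\omega\otimes dt$ on $D$. Define
$$
H=L^2(\overline\Omega,\omega),\qquad V=\{v\in H^1(\Omega):v|_\Gamma\in H^1(\Gamma)\}.
$$
Let $A:V\to V^*$ be the operator of the form $\int_\Omega\nabla v\cdot\nabla w\,dx+\int_\Gamma\nabla_\Gamma v\cdot\nabla_\Gamma w\,d\Gamma$. We also use
$$
\mathcal H=L^2(0,T;H),\qquad \mathcal V=L^2(0,T;V),\qquad Z=L^\infty(0,T;H)\cap\mathcal V,
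$$
$$
W=\{v\in\mathcal V:\partial_tv\in\mathcal V^*\}\subset C([0,T];H),\qquad W_0=\{v\in W:v(0)=0\}.
$$
The bracket $\langle\cdot,\cdot\rangle$ denotes both the pairing of $\mathcal V^*$ with $\mathcal V$ and the inner product of $\mathcal H$. The norm of $\mathcal H$ is $\|\cdot\|$, and $r^\pm=\max(\pm r,0)$.

Assume $f_2,g_2\in C^2([-1,1])$, $y_0\in V$ and $|y_0|\le1$. Let $F$ equal $f_2'$ at points of $\Omega$ and $g_2'$ at points of $\Gamma$, extended to $\mathbb R$ with bounded continuous derivative. The state system becomes
$$
\partial_ty+Ay+\xi+F(y)=u,\qquad \xi\in\partial I_{[-1,1]}(y),\qquad y(0)=y_0. \tag{S}
$$
For every $u\in\mathcal H$ it has a unique solution with $y=S(u)\in H^1(0,T;H)\cap C([0,T];V)$ and $\xi\in\mathcal H$; see [3] and [5, Proposition 2.2].

Let $\beta_1,\dots,\beta_5\ge0$. Let $b=(\beta_1,\beta_2)$ and $\nu=(\beta_4,\beta_5)$ be the corresponding bulk–boundary weights, and let $z_d\in\mathcal H$, $z_T\in H$. The problem is
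$$
\min_{u\in U_{\rm ad}}J(S(u),u),\qquad
J(y,u)=\frac12\int b\,|y-z_d|^2+\frac{\beta_3}2\|y(T)-z_T\|_H^2+\frac12\int\nu\,|u|^2. \tag{P}
$$
Here $U_{\rm ad}\subset\mathcal H$ is any nonempty closed convex set, and local minimality refers to the norm of $\mathcal H$. The optimality conditions of [5] assume in addition that $U_{\rm ad}$ is a bounded box, that $z_T\in V$, and that $f_2,g_2\in C^3$.

### 1.2 Previously known results

Optimality systems involve an adjoint state $p$ and a multiplier $\lambda$. Formally, $\lambda=0$ where $|y|<1$, and $p=0$ where $\xi\ne0$. The systems differ on the biactive set $\{|y|=1,\ \xi=0\}$. At the lower obstacle they require the following, with signs reversed at the upper obstacle:

- **C-stationarity:** $\lambda p\ge0$.
- **M-stationarity:** $\lambda p=0$, or both are positive.
- **Strong stationarity:** $\lambda\ge0$ and $p\ge0$.

**Problem (P).** Theorem 4.7 of [5] gives the adjoint equation and the variational inequality for the control. It adds two asymptotic relations along a deep quench sequence. The authors state that they cannot prove that $\lambda$ is concentrated on the contact set.

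**Other parabolic problems.** For classical boundary conditions, regularization gives complementarity relations and conditions of at most C-type [1, 6, 11]. Christof [4] proved strong stationarity for unilateral obstacles when the feasible control directions are dense, which excludes active box constraints. Blomeyer and Christof [2] proved directional differentiability for the bilateral Dirichlet problem in 2026. They defer stationarity systems to future work.

**The elliptic obstacle problem.** Strong stationarity holds without control constraints [13]. Wachsmuth [16] proved it for boxes under restrictions on the bounds, and showed that it fails in general. For general constraints, M-stationarity is known in dimension one [12, 17]. In higher dimensions it is known only under an additional convergence hypothesis on approximate multipliers [17]. The usual approach fails because the limiting normal cone is too large [8]; see also [9]. Harder and Wachsmuth [10] obtained M-stationarity for a class of problems in Lebesgue spaces and name the obstacle problem as a further goal.

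**Finite dimensions.** Harder [7] used the Poincaré–Miranda theorem to prove "P-stationarity". This is M-stationarity together with the correct sign for one prescribed multiplier in each biactive pair. It is the model for Theorems A and C below.

## 2. New results

The adjoint state can jump in time, and $\lambda$ can charge the jumps. We therefore first specify how functions are evaluated against $\lambda$.

Call a finite signed Radon measure $\lambda$ on $D$ *$W$-regular* if
$$
\int|\varphi|\,d|\lambda|\le C\|\varphi\|_W\qquad\text{for all }\varphi\in C^\infty(D).
$$
Since $C^\infty(D)$ is dense in $W$, restriction then extends to a bounded *trace* map $W\ni v\mapsto\tilde v\in L^1(|\lambda|)$.

For $k\ge1$ and $f\in\mathcal V^*$, let $G_kf\in W_0$ solve $(\partial_t+A+k)v=f$. The function $kG_kp$ averages $p$ over the immediate past. If its traces converge in $L^1(|\lambda|)$ as $k\to\infty$, we call the limit $\hat p$ the *left trace* of $p$. By Lemma 2 below, $\hat p=p$ almost everywhere with respect to the absolutely continuous part of $\lambda$.

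From now on, $\bar u$ is a local minimizer of (P), and $(y,\xi)$ solves (S) for $\bar u$. Put
$$
g=b(y-z_d),\qquad g_T=\beta_3(y(T)-z_T),\qquad E=\{\xi\neq0\}.
$$
For $X=W$ or $X=\mathcal V$, let $\mathcal T_X$ be the closure in $X$ of $\{s(w-y):s\ge0,\ w\in X,\ |w|\le1\}$. The *critical cone* is
$$
\mathcal C_X=\{v\in\mathcal T_X:\ \xi v=0\text{ a.e.}\}.
$$

**Theorem A.** *There exist $p\in Z$ and a $W$-regular measure $\lambda=\sigma|\lambda|$, with $\sigma\in\{-1,1\}$, such that the left trace $\hat p$ exists and*
$$
\langle\partial_tv+Av+F'(y)v,p\rangle+\int\tilde v\,d\lambda=\langle g,v\rangle+(g_T,v(T))_H\qquad\forall v\in W_0, \tag{1}
$$
$$
\langle p+\nu\bar u,u-\bar u\rangle\ge0\qquad\forall u\in U_{\rm ad}, \tag{2}
$$
$$
\xi p=0\quad\text{a.e.}, \tag{3}
$$
$$
|\tilde y|=1\quad|\lambda|\text{-a.e.}, \tag{4}
$$
$$
\hat p=0\quad\text{or}\quad\operatorname{sign}\hat p=\sigma=-\tilde y\qquad|\lambda|\text{-a.e.}, \tag{5}
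$$
$$
\int\tilde v\,d\lambda\ge0\qquad\forall v\in\mathcal C_W. \tag{6}
$$
*If $\bar u$ is bounded, as in [5], then $y$ is continuous on $\overline\Omega\times(0,T]$, and $|\lambda|(\{t>0,\ |y|<1\})=0$.*

Relation (4) is the concentration property missing from [5]. The main new assertions are (5) and (6). Relation (5) is pointwise M-stationarity. Relation (6) is the full sign condition that strong stationarity imposes on $\lambda$. To my knowledge, neither was known under general control constraints, even for the heat equation with a single obstacle. The multipliers are not claimed to be unique or to be deep quench limits.

In analogy with [4], we call $\bar u$ *strongly stationary* if, in addition, $p\in\mathcal C_{\mathcal V}$.

**Theorem B.** *Let $\beta_4,\beta_5>0$ and $U_{\rm ad}=\{u\in\mathcal H:u_1\le u\le u_2\}$. Suppose that the measurable, possibly infinite, bounds satisfy $u_1\le-\kappa$ and $u_2\ge\kappa$ for a constant $\kappa>0$. Then every local minimizer is strongly stationary.*

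This is a parabolic, bilateral counterpart of [16]. The control constraints may be active. Section 6 shows that $\kappa=0$ is not allowed, and that (6) excludes points which (1)–(5) accept. The elliptic result, Theorem C, is stated and proved in Section 7.

**Method.** We do not minimize a regularized problem. Instead, we couple a regularized state equation to an adjoint equation that is *nonlinear* in $p$ and has the desired signs built in. Schauder's theorem solves the coupled system. Local optimality is then used only to show that the residual in (2) tends to zero.

## 3. Preliminaries

We use the following standard facts.

- Lipschitz truncations act on $V$ with the chain rule. The maps $v\mapsto v^\pm$ are continuous on $\mathcal V$, and $\langle Av^+,v^-\rangle=0$.
- The operators $\pm\partial_t+A+k$, $k\ge0$, satisfy the weak comparison principle in $W$.
- The operators $(1+sA)^{-1}$ and $e^{-sA}$ are contractions in $L^\infty$.
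- The embedding $V\subset H$ is compact, and $\operatorname{dom}A\subset H^2(\Omega)\subset C(\overline\Omega)$.

An "energy estimate" means testing an equation with its solution and applying Gronwall's lemma.

**Lemma 1.** *The map $S$ is order preserving. Every solution of (S) satisfies $|\xi|\le|u-F(y)|$ a.e. If $u$ is bounded, then $y$ is continuous on $\overline\Omega\times(0,T]$.*

*Proof.* For $u\le u'$, test the difference of the equations with $(S(u)-S(u'))^+$ and apply Gronwall's lemma. This gives $S(u)\le S(u')$.

Since $Ay\in\mathcal H$, we have $Ay=\lim_{s\downarrow0}s^{-1}(y-(1+sA)^{-1}y)$ in $\mathcal H$. As $|(1+sA)^{-1}y|\le1$, it follows that $\xi\,Ay\ge0$ a.e. Also $\xi\,\partial_ty=0$ a.e. Multiplying (S) by $\xi$ gives $\xi^2\le\xi(u-F(y))$.

If $u$ is bounded, then so is $\xi$. Duhamel's formula gives $\|y(t)-e^{-sA}y(t-s)\|_\infty\le Cs$ for $t\ge s$. The operator $e^{-sA}$ maps $H$ boundedly into $C(\overline\Omega)$. Hence, for $t>0$, the function $y$ is a locally uniform limit of continuous functions. ∎

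**Lemma 2.** *If $f\in\mathcal V^*$, then $G_kf\to0$ in $W$ and $kG_kf\to f$ in $\mathcal V^*$. If $f\in\mathcal H$, then $kG_kf\to f$ in $\mathcal H$.*

*Proof.* Expand in an orthonormal eigenbasis of $A$, with eigenvalues $\alpha_i\ge0$. Up to equivalence, the squared norms of $\mathcal V,\mathcal H,\mathcal V^*$ are $\sum_i(1+\alpha_i)^s\|f_i\|_{L^2(0,T)}^2$ with $s=1,0,-1$. The coefficients of $v=G_kf$ are
$$
v_i(t)=\int_0^te^{-(\alpha_i+k)(t-\tau)}f_i(\tau)\,d\tau .
$$
Thus $\|v_i\|_{L^2}\le\|f_i\|_{L^2}/(\alpha_i+k)$, and $kv_i\to f_i$ in $L^2(0,T)$. Dominated convergence gives $v\to0$ in $\mathcal V$ and both assertions about $kv$. Finally, $\partial_tv=f-kv-Av\to0$ in $\mathcal V^*$. ∎

The next lemma comes from Pierre's parabolic potential theory [14]. So does the device of reversing time, which we use again in Section 5.

**Lemma 3.** *For every $v\in W$ there is $w\in W$ with $w\ge|v|$ and $\|w\|_W\le C\|v\|_W$.*

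*Proof.* Solve
$$
\partial_t\phi_j+A\phi_j=j(v-\phi_j)^+,\qquad\phi_j(0)=|v(0)|.
$$
Then $\phi_j\ge0$. The energy estimate for $\phi_j-v$ gives $\|\phi_j\|_Z^2+j\|(v-\phi_j)^+\|^2\le C\|v\|_W^2$. Next solve
$$
-\partial_tw_j+Aw_j=2A\phi_j,\qquad w_j(T)=\phi_j(T).
$$
Then $\|w_j\|_W\le C\|v\|_W$. Moreover, $(-\partial_t+A)(w_j-\phi_j)=(\partial_t+A)\phi_j\ge0$, so $w_j\ge\phi_j$. A weak limit of $w_j$ therefore dominates $v^+$. Add the corresponding function for $-v$. ∎

## 4. Construction of approximate multipliers

Let $n\in\mathbb N$ and $\varepsilon=n^{-4}$. Choose $g_T^n\in V$ with $g_T^n\to g_T$ in $H$. Constants $C$ do not depend on $n$. We suppress the dependence of nonlinearities on $(x,t)$.

### 4.1 The nonlinearities

Let $\pi$ be the projection of $\mathbb R$ onto $[-1,1]$. Consider the monotone graph $B(r)=\partial I_{[-1,1]}(y+r)-\xi$. Its Yosida approximation is
$$
B_\varepsilon(r)=\varepsilon^{-1}\big(y+r-\pi(y+r+\varepsilon\xi)\big),
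$$
a shifted penalty of the kind used in [11]. It is nondecreasing and $\varepsilon^{-1}$-Lipschitz. It satisfies $B_\varepsilon(0)=0$ and $B_\varepsilon(r)\in B(r-\varepsilon B_\varepsilon(r))$.

On $E$ we have $B_\varepsilon(r)=r/\varepsilon$ for $|r|\le\varepsilon|\xi|$. Hence, on $E$, the quotient $m_\varepsilon(r)=B_\varepsilon(r)/r$ extends continuously to $r=0$, and
$$
\min\{\varepsilon^{-1},|\xi|/|r|\}\le m_\varepsilon(r)\le\varepsilon^{-1}. \tag{7}
$$
Define
$$
\Lambda_\varepsilon(r,s)=
\begin{cases}
m_\varepsilon(r)\,s&\text{on }E,\\[1mm]
\dfrac{B_\varepsilon(r)^-s^+-B_\varepsilon(r)^+s^-}{|r|+\varepsilon^2}&\text{off }E.
\end{cases}
$$
This function is continuous in $r$, is $\varepsilon^{-1}$-Lipschitz in $s$, and vanishes at $s=0$. Writing $\Lambda=\Lambda_\varepsilon(r,s)$, we claim that
$$
s\Lambda\ge0,\qquad(r\Lambda)^2\le\big(rB_\varepsilon(r)\big)(s\Lambda), \tag{8}
$$
$$
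sB_\varepsilon(r)-r\Lambda\ge-\varepsilon|s|, \tag{9}
$$
$$
0\le|\Lambda|+y\Lambda\le|r\Lambda|\qquad\text{off }E. \tag{10}
$$

For (8), note that $\Lambda=\theta s$ with $\theta\ge0$ and $\theta|r|\le|B_\varepsilon(r)|$.

The left side of (9) vanishes on $E$. Off $E$, if $sB_\varepsilon(r)\ge0$, then $\Lambda=0$ and (9) is clear. Otherwise the left side equals $-|s|\,|B_\varepsilon(r)|\,\varepsilon^2/(|r|+\varepsilon^2)\ge-\varepsilon|s|$.

For (10), observe that off $E$ the inequality $\Lambda>0$ forces $y+r<-1$, and so $0\le1+y\le|r|$. Likewise, $\Lambda<0$ forces $0\le1-y\le|r|$.

### 4.2 The coupled system

Put $c(r)=\int_0^1F'(y+\tau r)\,d\tau$, so that $c(r)r=F(y+r)-F(y)$. For $u\in U_{\rm ad}$, solve successively
$$
\partial_t\delta+A\delta+c(\delta)\delta+B_\varepsilon(\delta)=u-\bar u,\qquad\delta(0)=0, \tag{11}
$$
$$
-\partial_tp+Ap+c(\delta)p+\Lambda_\varepsilon(\delta,p)=g,\qquad p(T)=g_T^n. \tag{12}
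$$
Each equation has a Lipschitz nonlinearity in its unknown, and hence a unique solution in $H^1(0,T;H)\cap\mathcal V$. Energy estimates give, uniformly in $u$ and $n$,
$$
\|\delta\|_Z^2+\int\delta B_\varepsilon(\delta)\le C\|u-\bar u\|^2,\qquad
\|p\|_Z^2+\int p\,\Lambda_\varepsilon(\delta,p)\le C. \tag{13}
$$
Test (11) with $p$ and (12) with $\delta$, and subtract. By (9) and (13),
$$
\langle p,u-\bar u\rangle\ge\langle g,\delta\rangle+(g_T^n,\delta(T))_H-C\varepsilon. \tag{14}
$$

The exact increment $\delta^0=S(u)-y$ solves (11) with $B_\varepsilon(\delta)$ replaced by some $\eta\in B(\delta^0)$. Lemma 1 gives $\|\eta\|\le C(1+\|u\|)$. Monotonicity of $B$ implies
$$
(B_\varepsilon(\delta)-\eta)(\delta-\delta^0)\ge\varepsilon(B_\varepsilon(\delta)-\eta)B_\varepsilon(\delta)\ge-\varepsilon\eta^2/4.
$$
The energy estimate for the difference therefore yields
$$
\|\delta-\delta^0\|_Z\le Cn^{-2}(1+\|u\|). \tag{15}
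$$

**Proposition 4.** *There are $u_n\in U_{\rm ad}$, with associated solutions $\delta_n,p_n$ of (11)–(12), such that $n\|u_n-\bar u\|\to0$ and*
$$
\langle p_n+\nu\bar u+n(u_n-\bar u),\,u-u_n\rangle\ge0\qquad\forall u\in U_{\rm ad}. \tag{16}
$$

*Proof.* Fix $n$. We first show that $u\mapsto p(u)$ is continuous in $\mathcal H$. If $u^j\to u$, then $\delta^j\to\delta$ in $\mathcal H$. By dominated convergence, $c(\delta^j)p\to c(\delta)p$ and $\Lambda_\varepsilon(\delta^j,p)\to\Lambda_\varepsilon(\delta,p)$ in $\mathcal H$. The energy estimate then gives $p^j\to p$.

By (12) and (13), the range of this map is bounded in $W$, with a bound depending on $n$. It is therefore relatively compact in $\mathcal H$. Let $\Pi$ be the projection onto $U_{\rm ad}$. Schauder's theorem gives a solution of
$$
u_n=\Pi\big(\bar u-n^{-1}(p(u_n)+\nu\bar u)\big).
$$
This identity is equivalent to (16). With (13), it also gives $\|u_n-\bar u\|\le C/n$.

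By (13) and (15), $\delta_n$ and $\delta_n^0=S(u_n)-y$ are $O(1/n)$ in $Z$, and their difference is $O(n^{-2})$. For large $n$, we use in turn local optimality, these estimates, (14), and (16) with $u=\bar u$:
$$
\begin{aligned}
0&\le J(S(u_n),u_n)-J(y,\bar u)\\
&=\langle g,\delta_n\rangle+(g_T^n,\delta_n(T))_H+\langle\nu\bar u,u_n-\bar u\rangle+o(1/n)\\
&\le\langle p_n+\nu\bar u,u_n-\bar u\rangle+o(1/n)\\
&\le-n\|u_n-\bar u\|^2+o(1/n).
\end{aligned}
$$
Hence $n\|u_n-\bar u\|\to0$. ∎

Set $\lambda_n=\Lambda_\varepsilon(\delta_n,p_n)$. From (8), (13) and the Cauchy–Schwarz inequality,
$$
\int|\delta_n\lambda_n|\le C\|u_n-\bar u\|\to0. \tag{17}
$$

## 5. Proof of Theorem A

### Step 1. Uniform bounds for the multipliers

Let $\rho_{n,\pm}=|g-c(\delta_n)p_n|\,\mathbf 1_{\{\pm p_n>0\}}$. These functions are bounded in $\mathcal H$. We have the Kato inequalities
$$
-\partial_tp_n^\pm+Ap_n^\pm+\lambda_n^\pm\le\rho_{n,\pm}\qquad\text{in }\mathcal V^*. \tag{18}
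$$
To prove them, test (12) with $\pm\varphi\min(1,jp_n^\pm)$, where $0\le\varphi\in\mathcal V\cap L^\infty$. Discard the nonnegative term containing the derivative of the truncation, and let $j\to\infty$. Here we use that $\lambda_n$ is pointwise a nonnegative multiple of $p_n$. Unbounded $\varphi$ are reached by truncation.

For $0\le w\in W$, integration by parts in (18) gives
$$
\int w\lambda_n^\pm\le\langle\rho_{n,\pm},w\rangle+((g_T^n)^\pm,w(T))_H-\langle\partial_tw+Aw,p_n^\pm\rangle. \tag{19}
$$
We have dropped the term $-(p_n^\pm(0),w(0))_H\le0$. The right side is at most $C\|w\|_W$. Lemma 3 therefore yields
$$
\int|v|\,|\lambda_n|\le C\|v\|_W\qquad\forall v\in W. \tag{20}
$$
In particular, $\lambda_n$ is bounded in $L^1$.

### Step 2. Limits, and proof of (1)–(3)

By (12), $\partial_tp_n$ is bounded in $L^1(0,T;(V\cap L^\infty)^*)$. Since $p_n$ is bounded in $\mathcal V$, the Aubin–Lions–Simon lemma [15, Corollary 4] makes it relatively compact in $\mathcal H$. Along a subsequence:

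- $p_n\to p$ in $\mathcal H$, a.e., and weakly-* in $Z$, and $p_n^\pm\rightharpoonup p^\pm$ in $\mathcal V$;
- $\delta_n\to0$ a.e., and $\rho_{n,\pm}\rightharpoonup\rho_\pm$ in $\mathcal H$;
- $\lambda_n^\pm\overset*\rightharpoonup\mu_\pm$ and $\mathbf 1_E|\lambda_n|\overset*\rightharpoonup\mu_E$ as measures on $D$.

Since $\rho_{n,\pm}\,p_n^\mp=0$, we obtain
$$
\langle\rho_+,p^-\rangle=\langle\rho_-,p^+\rangle=0. \tag{21}
$$

Put $\lambda=\mu_+-\mu_-$ and $\mu=\mu_++\mu_-$. Then $\lambda^\pm\le\mu_\pm$ and $\mu_E\le\mu$. By (20), $\mu$ is $W$-regular, and hence so is $\lambda$. We take all traces in $L^1(\mu)$. They restrict to the traces in $L^1(|\lambda|)$.

For $v\in W$ and Lipschitz $\Psi:\mathbb R\to\mathbb R$,
$$
\Psi(v)\lambda_n^\pm\overset*\rightharpoonup\Psi(\tilde v)\mu_\pm,\qquad
\Psi(v)\mathbf 1_E|\lambda_n|\overset*\rightharpoonup\Psi(\tilde v)\mu_E. \tag{22}
$$
This is clear for smooth $v$. It extends to all $v\in W$ by density and the uniform bound (20). Taking $\Psi(r)=r^+$ shows that the trace is order preserving, and that
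$$
v\le0\text{ a.e. on }E\quad\Longrightarrow\quad\tilde v\le0\quad\mu_E\text{-a.e.} \tag{23}
$$

Testing (12) with $v\in W_0$ and using (22) gives (1). Proposition 4 gives (2). By (13), $\int_Em_\varepsilon(\delta_n)p_n^2\le C$. By (7), $m_\varepsilon(\delta_n)\to\infty$ a.e. on $E$. Fatou's lemma gives $p=0$ a.e. on $E$, which is (3).

### Step 3. Proof of (4) and (6)

Since $|y|=1$ on $E$, inequality (10) implies that, a.e. on $D$,
$$
(1-|y|)|\lambda_n|\le|\delta_n\lambda_n|,\qquad
|\lambda_n|+y\lambda_n\le2\cdot\mathbf 1_E|\lambda_n|+|\delta_n\lambda_n|.
$$
We pass to the limit using (17) and (22). The first inequality, with $\Psi(r)=|1-|r||$, gives $|\tilde y|=1$ $\mu$-a.e. This proves (4).

The second inequality gives $\mu+\tilde y\lambda\le2\mu_E$, and hence $(1+\sigma\tilde y)|\lambda|\le2\mu_E$. Let $\mathcal N=\{\sigma=\tilde y\}$ be the set where $\lambda$ has the "wrong" sign. Then
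$$
\mathbf 1_{\mathcal N}|\lambda|\le\mu_E,\qquad\text{and}\qquad\sigma=-\tilde y\quad|\lambda|\text{-a.e. off }\mathcal N. \tag{24}
$$

If $v=s(w-y)$ with $s\ge0$, $w\in W$ and $|w|\le1$, then $\tilde y\tilde v=s(\tilde y\tilde w-1)\le0$. By continuity of the trace, $\tilde y\tilde v\le0$ for all $v\in\mathcal T_W$. If $v\in\mathcal C_W$, then (23), applied to $\pm v$, and (24) show that $\tilde v=0$ $|\lambda|$-a.e. on $\mathcal N$. Therefore
$$
\int\tilde v\,d\lambda=-\int_{D\setminus\mathcal N}\tilde y\tilde v\,d|\lambda|\ge0,
$$
which is (6).

If $\bar u$ is bounded, then $y$ is continuous for $t>0$ by Lemma 1. Testing (22) for $v=y$ with continuous functions supported in $\{t>0\}$ shows that $\tilde y=y$ $\mu$-a.e. there. This proves the last assertion of the theorem.

### Step 4. Existence of the left trace

Define
$$
f_\pm=2Ap^\pm-\rho_\pm\in\mathcal V^*,\qquad q_{k,\pm}=G_k(kp^\pm+f_\pm).
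$$
Inequality (18) implies
$$
(\partial_t+A+k)p_n^\pm\ge kp_n^\pm+2Ap_n^\pm-\rho_{n,\pm},
$$
and $p_n^\pm(0)\ge0$. Forward comparison and weak convergence give $q_{k,\pm}\le p^\pm$.

Let $P_\pm\in W$ solve $(-\partial_t+A)P_\pm=\rho_\pm$ with $P_\pm(T)=g_T^\pm$. Backward comparison in (18) and weak convergence give $p^\pm\le P_\pm$. Since $q_{k,\pm}$ and $P_\pm$ belong to $C([0,T];H)$, we conclude that
$$
q_{k,\pm}\le p^\pm\le P_\pm,\qquad q_{k,\pm}(T)\le g_T^\pm. \tag{25}
$$

For $l>k$, a direct computation gives
$$
(\partial_t+A+l)(q_{l,\pm}-q_{k,\pm})=(l-k)(p^\pm-q_{k,\pm})\ge0.
$$
Thus $q_{k,\pm}$ is nondecreasing in $k$. The traces $\tilde q_{k,\pm}$ are then nondecreasing and bounded above by $\tilde P_\pm$. They converge in $L^1(\mu)$ to functions $a_\pm$.

By Lemma 2, $q_{k,\pm}-kG_kp^\pm=G_kf_\pm\to0$ in $W$. So the traces of the nonnegative functions $kG_kp^\pm$ also converge to $a_\pm$. Hence the left trace exists, and
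$$
\hat p=a_+-a_-,\qquad a_\pm\ge0.
$$
By (3) and (25), $q_{k,\pm}\le0$ a.e. on $E$. Now (23) gives
$$
a_+=a_-=0\qquad\mu_E\text{-a.e.} \tag{26}
$$

### Step 5. Proof of (5)

Take $w=w_k=kG_kp^-\ge0$ in (19) with the plus sign, and let $n\to\infty$. Since $\partial_tw_k+Aw_k=k(p^--w_k)$ and $p^+p^-=0$, we get
$$
\int\tilde w_k\,d\mu_+\le\langle\rho_+,w_k\rangle+(g_T^+,w_k(T))_H+k\langle w_k,p^+\rangle.
$$
Insert $w_k=q_{k,-}-G_kf_-$ in the last two terms. By (25), the contributions of $q_{k,-}$ are nonpositive. Therefore
$$
\int\tilde w_k\,d\mu_+\le\langle\rho_+,w_k\rangle-(g_T^+,(G_kf_-)(T))_H-\langle kG_kf_-,p^+\rangle.
$$
Let $k\to\infty$. Lemma 2 and (21) give
$$
\int a_-\,d\mu_+\le\langle\rho_+,p^-\rangle-2\langle Ap^-,p^+\rangle+\langle\rho_-,p^+\rangle=0.
$$
Thus $a_-=0$ $\mu_+$-a.e. By symmetry, $a_+=0$ $\mu_-$-a.e.

Since $\lambda^\pm\le\mu_\pm$, it follows that $\sigma\hat p\ge0$ $|\lambda|$-a.e. By (24) and (26), we have $\hat p=0$ on $\mathcal N$ and $\sigma=-\tilde y$ off $\mathcal N$, up to $|\lambda|$-null sets. This proves (5) and completes the proof of Theorem A. ∎

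## 6. Strong stationarity and sharpness

### Proof of Theorem B

Let $p$ be as in Theorem A. By (3), it suffices to show that $p\in\mathcal T_{\mathcal V}$.

Relation (2) says that $\bar u$ is the pointwise projection of $-p/\nu$ onto $[u_1,u_2]$. With $\kappa'=\kappa\min(\beta_4,\beta_5)$, this gives
$$
\bar u>0\quad\text{and}\quad\nu\bar u\ge\min(p^-,\kappa')\qquad\text{a.e. on }\{p<0\}. \tag{27}
$$

Let $\eta\in\mathcal V^*$ satisfy $\eta\ge0$ and $\langle\eta,1+y\rangle=0$. We claim that $\langle\eta,p^-\rangle=0$.

There are $0\le\eta_j\in L^\infty$ with $\eta_j\to\eta$ in $\mathcal V^*$. Otherwise, separation would give $0\le v\in\mathcal V$ with $\langle\eta,v\rangle<0$.

For $s>0$, put $e=S(\bar u-s\eta_j)-y$. Since $e\ge-(1+y)$, we have $\langle\eta,\mathbf 1_{(0,t)}e\rangle\ge0$ for every $t$. In the energy estimate for $e$, split the source as $-s\eta-s(\eta_j-\eta)$. The first part has a favourable sign, so
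$$
\|e\|_Z\le Cs\|\eta_j-\eta\|_{\mathcal V^*}.
$$

Set $h_j=-\eta_j\mathbf 1_{\{p<0\}}$. By (27) and $u_1\le-\kappa$, the control $\bar u+sh_j$ is admissible for small $s$. By Lemma 1,
$$
e\le S(\bar u+sh_j)-y\le0.
$$
Local optimality therefore gives, for fixed $j$ and $s\downarrow0$,
$$
0\le Cs\|\eta_j-\eta\|_{\mathcal V^*}+s\langle\nu\bar u,h_j\rangle+O(s^2).
$$
With (27), this implies $\langle\eta_j,\min(p^-,\kappa')\rangle\le C\|\eta_j-\eta\|_{\mathcal V^*}$. Letting $j\to\infty$ yields $\langle\eta,\min(p^-,\kappa')\rangle=0$. For $M\ge\kappa'$ we have $\min(p^-,M)\le(M/\kappa')\min(p^-,\kappa')$. Letting $M\to\infty$ proves the claim.

The functionals $\eta$ just considered form the dual cone of
$$
\{v\in\mathcal V:\ v\ge-\tau(1+y)\text{ for some }\tau>0\}.
$$
By the bipolar theorem, there are $v_j\to-p^-$ in $\mathcal V$ with $v_j\ge-\tau_j(1+y)$. Then $\min(v_j,0)\to-p^-$ and $|y+\tau_j^{-1}\min(v_j,0)|\le1$. Hence $-p^-\in\mathcal T_{\mathcal V}$.

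The symmetric argument at the upper obstacle gives $p^+\in\mathcal T_{\mathcal V}$. Since $\mathcal T_{\mathcal V}$ is a convex cone, it contains $p$. ∎

### Two examples

Take $f_2=g_2=0$, $y_0=-1$, $z_d=0$, $b=\nu=1$ and $\beta_3=0$. For the control $\bar u=0$ we have $y=-1$, $\xi=0$ and $g=-1$. The function $v=t$ belongs to $\mathcal C_W\cap W_0$. So (1) and (6) force
$$
\int p=-\int t-\int t\,d\lambda<0. \tag{28}
$$

**Strong stationarity can fail.** Let $U_{\rm ad}=\{-1\le u\le0\}$. Every admissible control has the state $-1$, so $\bar u=0$ is the unique minimizer. The pair $p=t-T$, $\lambda=0$ satisfies (1)–(6). However, $p\in\mathcal C_{\mathcal V}$ would require $p\ge0$, which (28) excludes for every choice of multipliers. Thus Theorem A cannot be improved to strong stationarity, and Theorem B fails for $\kappa=0$.

**Theorem A is strictly stronger than M-stationarity.** Let $U_{\rm ad}=\{0\le u\le1\}$. Now $\bar u=0$ is not a local minimizer, because small positive constant controls reduce the cost. Nevertheless, $p=0$ and $\lambda=-\omega\otimes dt$ satisfy (1)–(5). The full system rejects $\bar u$, because (2) requires $p\ge0$, contrary to (28).

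## 7. The elliptic obstacle problem

The notation of this section is independent of the preceding ones. Let $\Omega\subset\mathbb R^N$ be bounded and open, with $N\ge1$ arbitrary. Let $A:H_0^1(\Omega)\to H^{-1}(\Omega)$ be linear, bounded and coercive, with $\langle Av^+,v^-\rangle=0$ for all $v$. Symmetry is not required.

Let $f\in H^{-1}(\Omega)$ and $\psi\in H^1(\Omega)$, and assume that $K=\{v\in H_0^1(\Omega):v\ge\psi\}$ is nonempty. Define $S(u)\in K$ by
$$
\langle AS(u)-u-f,\,v-S(u)\rangle\ge0\qquad\forall v\in K.
$$
Let $J$ be Fréchet differentiable on $H_0^1(\Omega)\times L^2(\Omega)$. Let $\bar u$ be a local minimizer of $J(S(u),u)$ over a closed convex set $U_{\rm ad}\subset L^2(\Omega)$. Put
$$
y=S(\bar u),\qquad g=J_y(y,\bar u),\qquad c=J_u(y,\bar u).
$$
We write $(\cdot,\cdot)$ for the inner product of $L^2(\Omega)$ and use quasi-continuous representatives. The abbreviation "q.e." means outside a set of capacity zero.

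We use the following known facts, from Mignot [13] and, for the set $\mathcal A_s$, from [16].

- The closure of $\mathbb R_+(K-w)$, for $w\in K$, is $\{v:v\ge0\text{ q.e. on }\{w=\psi\}\}$.
- With $\mathcal A=\{y=\psi\}$, there is a strictly active set $\mathcal A_s\subset\mathcal A$ such that the critical cone is
$$
\mathcal K=\{v\in H_0^1(\Omega):v\ge0\text{ q.e. on }\mathcal A,\ v=0\text{ q.e. on }\mathcal A_s\}.
$$
- The directional derivative $z(h)=S'(\bar u;h)$ exists in $H_0^1(\Omega)$. It is the unique $z\in\mathcal K$ with $\langle Az-h,v-z\rangle\ge0$ for all $v\in\mathcal K$.

Write $\mathcal K^+$ for the cone of functionals that are nonnegative on $\mathcal K$. Consider the system
$$
A^*p+\lambda=g,\qquad(p+c,u-\bar u)\ge0\quad\forall u\in U_{\rm ad}. \tag{29}
$$
Up to sign conventions, *M-stationarity* in the sense of [9, 17] means the following. There are a solution of (29) and a disjoint decomposition $\mathcal A\setminus\mathcal A_s=\hat{\mathcal I}\cup\hat{\mathcal B}\cup\hat{\mathcal A}_s$ such that $p\in\hat{\mathcal K}$ and $\lambda\in\hat{\mathcal K}^+$, where
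$$
\hat{\mathcal K}=\{v\in H_0^1(\Omega):v\ge0\text{ q.e. on }\hat{\mathcal B},\ v=0\text{ q.e. on }\mathcal A_s\cup\hat{\mathcal A}_s\}.
$$

**Theorem C.** *There are $p\in H_0^1(\Omega)$ and $\lambda\in H^{-1}(\Omega)$ satisfying (29) and*
$$
p=0\text{ q.e. on }\mathcal A_s,\qquad\lambda\in\mathcal K^+,\qquad\langle\lambda,p^-\rangle=0. \tag{30}
$$
*In particular, every local minimizer is M-stationary.*

*Proof.* Let $\mathcal T$ be the closure of $\mathbb R_+(U_{\rm ad}-\bar u)$ in $L^2(\Omega)$. Local optimality and continuity of $z(\cdot)$ give
$$
\langle g,z(h)\rangle+(c,h)\ge0\qquad\forall h\in\mathcal T. \tag{31}
$$

*Step 1: a nonlinear adjoint.* Given $h$, put $z=z(h)$. Let $q\in\mathcal K$ solve
$$
\langle A^*q-A^*z+g,\,v-q\rangle\ge0\qquad\forall v\in\mathcal K.
$$
Set $p(h)=z-q$ and $\lambda(h)=g-A^*p(h)$. These depend continuously on $h$. Since $\mathcal K$ is a cone, $\lambda\in\mathcal K^+$ and $\langle\lambda,q\rangle=0$. Consequently
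$$
0\le\langle\lambda,z\rangle=\langle\lambda,p\rangle=\langle g,p\rangle-\langle Ap,p\rangle.
$$
By coercivity, $\|p\|_{H_0^1}$ and $\langle\lambda,z\rangle$ are bounded independently of $h$.

The functional $\chi=Az-h$ lies in $\mathcal K^+$ and annihilates $z$. Hence
$$
(p,h)=\langle g,z\rangle-\langle\lambda,z\rangle+\langle\chi,q\rangle\ge\langle g,z\rangle-C.
$$
Together with (31), this gives
$$
(p(h)+c,h)\ge-C\qquad\forall h\in\mathcal T. \tag{32}
$$

Quasi-everywhere on $\mathcal A$ we have $0\le p^-\le q$, and on $\mathcal A_s$ we have $p=q=0$. Thus $p^+$, $p^-$ and $q-p^-$ all belong to $\mathcal K$. It follows that $0\le\langle\lambda,p^-\rangle\le\langle\lambda,q\rangle=0$, that is,
$$
\langle\lambda,p^-\rangle=\langle g,p^-\rangle+\langle Ap^-,p^-\rangle=0. \tag{33}
$$

*Step 2: a fixed point.* The map $p(\cdot)$ has relatively compact range in $L^2(\Omega)$. Let $\Pi_{\mathcal T}$ be the projection onto $\mathcal T$. Schauder's theorem gives
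$$
h_n=\Pi_{\mathcal T}\big(-n(p(h_n)+c)\big).
$$
With $p_n=p(h_n)$, the element $p_n+c+h_n/n$ is nonnegative on $\mathcal T$ and orthogonal to $h_n$. By (32), $\|h_n\|_{L^2}^2\le Cn$, and so $h_n/n\to0$.

Along a subsequence, $p_n\rightharpoonup p$ and $p_n^\pm\rightharpoonup p^\pm$ in $H_0^1(\Omega)$. With $\lambda=g-A^*p$, we obtain (29), $p^\pm\in\mathcal K$ and $\lambda\in\mathcal K^+$. Weak lower semicontinuity in (33) gives $\langle\lambda,p^-\rangle\le0$. The reverse inequality holds because $p^-\in\mathcal K$. This proves (30).

*Step 3: M-stationarity.* Choose
$$
\hat{\mathcal A}_s=\emptyset,\qquad
\hat{\mathcal I}=(\mathcal A\setminus\mathcal A_s)\cap\{p<0\},\qquad
\hat{\mathcal B}=(\mathcal A\setminus\mathcal A_s)\cap\{p\ge0\}.
$$
Then $p\in\hat{\mathcal K}$. Put
$$
\phi=\min\{y-\psi,\operatorname{dist}(\cdot,\partial\Omega)\}\in H_0^1(\Omega),\qquad\rho=\phi+p^-.
$$
Since $\pm\phi\in\mathcal K$, we have $\rho\in\mathcal K$ and $\langle\lambda,\rho\rangle=0$. Moreover, $\{\rho=0\}=\mathcal A_s\cup\hat{\mathcal B}$ up to a set of capacity zero.

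Let $v\in\hat{\mathcal K}$. Then $v^+\in\mathcal K$, and $v^-=0$ q.e. on $\{\rho=0\}$. Apply the tangent cone formula with obstacle $0$ at the point $\rho$ to the direction $-v^-$. It gives $w_j\to v^-$ in $H_0^1(\Omega)$ with $w_j\le\tau_j\rho$ for some $\tau_j>0$. After taking positive parts, we may assume $w_j\ge0$.

Both $w_j$ and $\tau_j\rho-w_j$ lie in $\mathcal K$, so $\langle\lambda,w_j\rangle=0$. Therefore $\langle\lambda,v\rangle=\langle\lambda,v^+\rangle\ge0$. This shows that $\lambda\in\hat{\mathcal K}^+$. ∎

## References

1. V. Barbu, *Optimal Control of Variational Inequalities*, Pitman, 1984.
2. S. Blomeyer, C. Christof, Directional differentiability for the solution map of the bilateral parabolic obstacle problem, arXiv:2609.12979.
3. L. Calatroni, P. Colli, Global solution to the Allen–Cahn equation with singular potentials and dynamic boundary conditions, *Nonlinear Anal.* 79 (2013).
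4. C. Christof, Sensitivity analysis and optimal control of obstacle-type evolution variational inequalities, *SIAM J. Control Optim.* 57 (2019).
5. P. Colli, M. H. Farshbaf-Shaker, J. Sprekels, A deep quench approach to the optimal control of an Allen–Cahn equation with dynamic boundary condition and double obstacle potentials, arXiv:1308.5617.
6. M. H. Farshbaf-Shaker, A penalty approach to optimal control of Allen–Cahn variational inequalities: MPEC-view, *Numer. Funct. Anal. Optim.* 33 (2012).
7. F. Harder, New stationarity conditions between strong and M-stationarity for mathematical programs with complementarity constraints, arXiv:2109.01623.
8. F. Harder, G. Wachsmuth, The limiting normal cone of a complementarity set in Sobolev spaces, *Optimization* 67 (2018).
9. F. Harder, G. Wachsmuth, Comparison of optimality systems for the optimal control of the obstacle problem, *GAMM-Mitt.* 40 (2018).
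10. F. Harder, G. Wachsmuth, M-stationarity for a class of MPCCs in Lebesgue spaces, arXiv:2110.11693.
11. K. Ito, K. Kunisch, Optimal control of parabolic variational inequalities, *J. Math. Pures Appl.* 93 (2010).
12. J. Jarušek, J. V. Outrata, On sharp necessary optimality conditions in control of contact problems with strings, *Nonlinear Anal.* 67 (2007).
13. F. Mignot, Contrôle dans les inéquations variationnelles elliptiques, *J. Funct. Anal.* 22 (1976).
14. M. Pierre, Parabolic capacity and Sobolev spaces, *SIAM J. Math. Anal.* 14 (1983).
15. J. Simon, Compact sets in the space $L^p(0,T;B)$, *Ann. Mat. Pura Appl.* 146 (1987).
16. G. Wachsmuth, Strong stationarity for optimal control of the obstacle problem with control constraints, *SIAM J. Optim.* 24 (2014).
17. G. Wachsmuth, Towards M-stationarity for optimal control of the obstacle problem with control constraints, *SIAM J. Control Optim.* 54 (2016).
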